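\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal C}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The variation of mean values]{The exact rate of variation of mean values of multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N56, 11N37}
\keywords{Multiplicative functions, Hal\'asz's theorem, Lipschitz estimates}

\begin{abstract}
How much can the mean value of a multiplicative function change between $x^{1-\delta}$ and $x$? When the values at primes lie in a convex set, we find the largest possible change asymptotically and describe the functions that come close to it. The exponent is determined by the perimeter of the set, and the constant is explicit. For completely multiplicative functions with values in $[-1,1]$ the answer is $(1.554\ldots+o(1))\,\delta^{1-2/\pi}$. For divisor-bounded functions with unrestricted arguments we obtain the true order of magnitude, removing both logarithmic losses from the Lipschitz theorem of Granville, Harper and Soundararajan.
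\end{abstract}

\maketitle

\section{Introduction}

\noindent For a multiplicative function $f$ we write
\[
M_f(x)=\frac1x\sum_{n\le x}f(n),\qquad F(s)=\sum_{n\ge1}\frac{f(n)}{n^s},\qquad -\frac{F'}{F}(s)=\sum_{n\ge2}\frac{\Lambda_f(n)}{n^s}.
\]
Fix $\kappa>0$. As in Granville, Harper and Soundararajan \cite{GHS}, the class $\cC(\kappa)$ consists of those $f$ with $\Lambda_f(n)=z_n\Lambda(n)$ and $|z_n|\le\kappa$. The numbers $z_n$, indexed by the prime powers, may be prescribed freely. We have $f(p)=z_p$, and $|f|$ is at most the divisor function $d_\kappa$.

Hildebrand \cite{Hil} used the slow variation of $M_f$ to extend the range of Burgess's estimate. For $|f|\le1$, Elliott \cite{Ell} proved that $|M_f(x)|-|M_f(x/w)|\ll(\log2w/\log x)^{1/19}$. Granville and Soundararajan \cite{GS} raised the exponent to $1-2/\pi$, apart from a logarithmic factor and a secondary term. Theorem 1.5 of \cite{GHS} states that for $f\in\cC(\kappa)$, a suitable real $t_1$, and $1\le w\le x^{1/3}$,
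\begin{multline}\label{GHSLip}
M_f(x)-w^{it_1}M_f(x/w)\\
\ll(\log x)^{\kappa-1}\Big(\frac{\log w+(\log\log x)^2}{\log x}\Big)^{\min(1,\kappa(1-2/\pi))}\log\Big(\frac{\log x}{\log ew}\Big).
\end{multline}
Mangerel \cite{Man} gave a version sensitive to the size of $|f(p)|$. Section 9 of \cite{GHS} describes examples attaining the exponent when $\kappa=1$, with the proofs left to a sequel. Here we solve the underlying extremal problem.

\subsection{The largest possible variation}
Let $D$ be a compact convex subset of the disc $|z|\le\kappa$, with $\kappa\in D$. Let $\cC(D)$ be the class of $f$ for which every $z_n$ lies in $D$. Put
\[
H(\theta)=\max_{z\in D}\Re(ze^{-i\theta}),\qquad \rho=\frac1{2\pi}\int_0^{2\pi}H(\theta)\,d\theta,\qquad a=\kappa-\rho .
\]
By Cauchy's formula $2\pi\rho$ is the perimeter of $D$, a segment being counted twice. Call $D$ \emph{admissible} if $0<a<1$ and $D$ either has non-empty interior or is a real interval. Set $\nu=1$ in the first case and $\nu=2$ in the second.

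The condition $a>0$ excludes only the full disc, where $M_f$ may rotate. If $a\ge1$ then the smooth growth of the mean of $d_\kappa$ is at least as large as the oscillation studied below.

\begin{theorem}\label{Main}
Let $D$ be admissible. As $w\to\infty$ and $\log w/\log x\to0$,
\[
\sup_{f\in\cC(D)}|M_f(x)-M_f(x/w)|=(c(D)+o(1))(\log x)^{\kappa-1}\Big(\frac{\log w}{\log x}\Big)^{a},
\]
where
\[
c(D)=\frac{\nu\max(K_+,K_-)}{\Gamma(\rho)}\max_{y>0}\frac{2|\sin(y/2)|}{y^a},\qquad
\log K_\pm=\int_0^\infty\big(H(\pm\theta)-\rho-ae^{-\theta}\big)\frac{d\theta}{\theta}.
\]
\end{theorem}

The two most familiar cases read as follows.

\begin{corollary}\label{Cor}
Let $\delta\to0$ and $x^\delta\to\infty$. The supremum of $|M_f(x)-M_f(x^{1-\delta})|$ over completely multiplicative $f$ with values in $[-1,1]$ is $(1.554\ldots+o(1))\delta^{1-2/\pi}$. For values in $[0,1]$ it is $(0.670\ldots+o(1))\delta^{1-1/\pi}$. The same formulae hold for values in $\{-1,1\}$ and $\{0,1\}$ respectively.
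\end{corollary}

Thus the second formula gives the greatest amount by which the proportion of integers surviving a sieve by an arbitrary set of primes can change between $x^{1-\delta}$ and $x$. We prove Theorem \ref{Main} in Section 5, and the corollary in Section 6.

\subsection{Bounded ratios, and general differences}
When $w$ is bounded, the small primes enter the constant. They do so through
\[
K(t)=\exp\Big(\sum_{n\ge2}\frac{\Lambda(n)}{n\log n}\big(H(t\log n)-\rho\big)\Big)\qquad(t\ne0),
\]
where the series converges by Lemma \ref{Periodic}. The next theorem covers this range, and allows any linear combination of nearby mean values that vanishes on constants. We write $\wh\sigma(s)=\int e^{-sv}\,d\sigma(v)$ for the Laplace transform of a measure, and use the same notation for functions.

\begin{theorem}\label{General}
Let $D$ be admissible and $w\ge2$. Let $\sigma$ be a real measure on $[0,\log w]$ with total mass $0$ and total variation at most $2$. As $\log w/\log x\to0$ we have, uniformly in $w$ and $\sigma$,
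\[
\sup_{f\in\cC(D)}\Big|\int M_f(xe^{-v})\,d\sigma(v)\Big|
=\Big(\frac{\nu}{\Gamma(\rho)}\sup_{t\ne0}\frac{K(t)|\wh\sigma(it)|}{|1+it|}+o\big((\log w)^a\big)\Big)(\log x)^{\rho-1}.
\]
\end{theorem}

The difference $M_f(x)-M_f(x/w)$ corresponds to $\wh\sigma(s)=1-w^{-s}$. Theorem \ref{General} is also proved in Section 5.

\subsection{The functions that vary fastest}
Hal\'asz \cite{Hal} showed that a bounded multiplicative function with a large mean value resembles some $n^{it}$. For large \emph{variation}, the model is a function whose values at primes run around the boundary of $D$ with period about $\log w$ in the variable $\log p$.

\begin{theorem}\label{Inverse}
Let $D$, $w$ and $\sigma$ be as in Theorem \ref{General}. For each $\epsilon>0$ there is an $A=A(D,\epsilon)$ with the following property. If $x\ge w^A$, $f\in\cC(D)$, and
\[
\Big|\int M_f(xe^{-v})\,d\sigma(v)\Big|\ge\epsilon(\log w)^a(\log x)^{\rho-1},
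\]
then for some real $t$ with $1/A\le|t|\log w\le A$ we have
\[
\sum_{p\le x}\frac{H(t\log p)-\Re(f(p)p^{-it})}{p}\le A.
\]
\end{theorem}

Every term in the last sum is non-negative. The proof is in Section 4.

\subsection{Unrestricted values}
For the full disc we must allow for rotation, as in \eqref{GHSLip}.

\begin{theorem}\label{LogFree}
Let $f\in\cC(\kappa)$, and let $t_1$ maximize $|F(s)|/|s|^{1/4}$ on the line $s=1+1/\log x+it$. Uniformly for $2\le w\le\sqrt x$,
\[
M_f(x)-w^{it_1}M_f(x/w)\ll_\kappa(\log x)^{\kappa-1}\Big(\frac{\log w}{\log x}\Big)^{\min(1,\kappa(1-2/\pi))}.
\]
\end{theorem}

We prove this in Section 3. In Section 6 we show that the order is best possible for every $\kappa$, however $t_1$ is chosen.

\subsection{Earlier ideas, and the scope of this paper}
Section 2 adapts Montgomery's form of Hal\'asz's method \cite{Mon,MV}, which was applied to differences in \cite{GS}. The bound for a product of two values of $F$ in Section 3 is from \cite{GS}. The support function and perimeter of $D$, and extremal functions periodic in $\log p$, occur in the work of Hall and Tenenbaum \cite{HT} and Hall \cite{Hall} on the size of mean values. Such functions are analysed further in \cite{GM,KM}, and over function fields in \cite{GHSff}. In particular, Klurman and Mangerel \cite{KM} obtain the error term $O((\log x)^{2/\pi-1})$ in a related problem on logarithmic means of real functions.

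Our main new step is Proposition \ref{Amplitude}. After one frequency has been isolated, averaging over its periods replaces $D$ by the disc of radius $\rho$, and a comparison of measures then loses no constant. The new point in Theorem \ref{LogFree} is a comparison between scales, which succeeds because $2/\pi>1/2$.

We do not find the optimal constant for the full disc. Nor do we improve the results of \cite{GHS} on short intervals, progressions or primes.

\section{Hal\'asz's method for differences}

\noindent Implied constants may depend on $\kappa$ and $D$, and $c$ denotes a positive constant that may change from line to line. We put
\[
L=\log x,\qquad \ell=\log w\ge\log2,\qquad \delta=\ell/L,\qquad \varpi(n)=\frac{\Lambda(n)}{n\log n}.
\]

\subsection{Sums over primes}
With $\gamma$ denoting Euler's constant, the prime number theorem gives
\begin{equation}\label{PNT}
\sum_{\log n\le v}\varpi(n)=\log v+\gamma+O(e^{-c\sqrt v})\qquad(v\ge1).
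\end{equation}
If $G$ has bounded variation on a bounded interval $I\subset[V,\infty)$, where $V\ge1$, then partial summation yields
\begin{equation}\label{PS}
\sum_{\log n\in I}\varpi(n)G(\log n)=\int_IG(v)\frac{dv}v+O\Big(e^{-c\sqrt V}\big(\sup_I|G|+\operatorname{Var}_IG\big)\Big).
\end{equation}
The same formula holds for $V\ge0$ with $\Lambda(n)/n$ and $dv$ in place of $\varpi(n)$ and $dv/v$.

\begin{lemma}\label{Periodic}
Let $g$ be $2\pi$-periodic, of bounded variation on a period, and with mean value $g_0$. For $t\ne0$ and $1\le V\le U$,
\[
\sum_{V<\log n\le U}\varpi(n)\big(g(t\log n)-g_0\big)\ll_g\frac1{|t|V}+(1+|t|)e^{-c\sqrt V}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{PS} on intervals of length at most $1$. Since $g-g_0$ has a bounded primitive, integration by parts gives $\int_V^U(g(tv)-g_0)\,dv/v\ll_g1/(|t|V)$.
\end{proof}

Define $Q_\beta(t)=1/(\beta+|t|)$ for $|t|\le1$, and $Q_\beta(t)=\log^2(2+|t|)$ for $|t|>1$. The next lemma does not require $D$ to be admissible.

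\begin{lemma}\label{Euler}
For $0<\beta\le1$ and real $t$,
\[
\exp\Big(\sum_n\varpi(n)H(t\log n)n^{-\beta}\Big)\ll\beta^{-\rho}Q_\beta(t)^a.
\]
Hence the same bound holds for $|F(1+\beta+it)|$ when $f\in\cC(D)$. Also $K(t)\ll Q_0(t)^a$ for $t\ne0$.
\end{lemma}

\begin{proof}
Replacing $n^{-\beta}$ by the indicator of $\log n\le1/\beta$ changes the sum by $O(1)$. Let $V=1/|t|$ if $|t|\le1$, and $V=C\log^2(2+|t|)$ otherwise, with $C$ a large constant. If $V\ge1/\beta$, the bound $H\le\kappa$ suffices. Otherwise use this bound for $\log n\le V$, and Lemma \ref{Periodic} for larger $n$. The sum is then at most $\kappa\log V+\rho\log(1/(\beta V))+O(1)$, as required. The same splitting gives $\log K(t)\le a\log V+O(1)$.
\end{proof}

\subsection{An integral equation}
Let $f\in\cC(\kappa)$, and put $m(u)=M_f(e^u)$, which vanishes for $u<0$. Then $\wh m(s)=F(1+s)/(1+s)$ for $\Re s>0$. We use the standard estimate $\sum_{n\le y}d_\kappa(n)\ll y(\log 2y)^{\kappa-1}$ (see \cite{Ten}). It shows that the supremum and the variation of $m$ on $[u,u+1]$ are $\ll(2+u)^{\kappa-1}$ for $u\ge-1$.

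Let $\lambda$ be the measure with mass $\Lambda_f(n)/n$ at each point $\log n$. The identity $f\log=\Lambda_f*f$ becomes
\[
u\,m(u)=(\lambda*m)(u)+\int_0^ue^{v-u}m(v)\,dv=(\lambda*m)(u)+O\big((1+u)^{\kappa-1}\big)\qquad(u\ge0).
\]
Let $\sigma$ be any complex measure on $[0,\ell]$ of total variation at most $2$, and put $\Delta=m*\sigma$. The quantity to be estimated in each of our theorems has the form $\Delta(L)$. Writing $u=(u-v)+v$ and integrating against $d\sigma(v)$, we obtain
\begin{equation}\label{IE}
u\Delta(u)=(\lambda*\Delta)(u)+O(\ell u^{\kappa-1})\qquad(u\ge2\ell).
\end{equation}
We measure Laplace transforms by
\[
\|g\|_\beta=\sup_{t\in\mathbb R}\,(1+|t|)^{3/4}|\wh g(\beta+it)|.
\]

\begin{lemma}\label{Conv}
Let $U\ge1$, and let $g$ be the convolution of $m$ with a complex measure on $[0,U/2]$ of total variation at most $6$. Then
\[
|(\lambda*g)(U)|\le\kappa\int_0^U|g(u)|\,du+O(U^{\kappa-1})
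\qquad\text{and}\qquad
\int_0^U|(\lambda*g)(u)|\,du\ll U\|g\|_{1/U}.
\]
\end{lemma}

\begin{proof}
We have $|(\lambda*g)(U)|\le\kappa\sum_n\Lambda(n)|g(U-\log n)|/n$. Apply the second version of \eqref{PS} to $G(v)=|g(U-v)|$ on each interval $[j,j+1)$ with $0\le j\le U$. The supremum and variation of $G$ there are $\ll U^{\kappa-1}$ if $j\le U/4$, and $\ll U^\kappa$ in all cases. This proves the first estimate.

Put $\beta=1/U$. For every integer $j$, Plancherel's theorem and Chebyshev's bound give
\begin{align*}
\int_j^{j+1}|\wh\lambda(\beta+it)|^2dt&\ll\int_{\mathbb R}\frac{|\wh\lambda(\beta+ij+it)|^2}{|1+\beta+it|^2}\,dt\\
&=2\pi\int_0^\infty\Big|e^{-u}\sum_{n\le e^u}\frac{\Lambda_f(n)}{n^{ij}}\Big|^2e^{-2\beta u}\,du\ll U.
\end{align*}
A second use of Plancherel's theorem shows that
\[
\int_0^\infty|(\lambda*g)(u)|^2e^{-2\beta u}\,du\ll U\|g\|_\beta^2\sum_{j\in\mathbb Z}(1+|j|)^{-3/2}\ll U\|g\|_\beta^2.
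\]
The second estimate follows by Cauchy--Schwarz.
\end{proof}

\begin{proposition}\label{Order}
Let $b>0$, and suppose that $\|\Delta\|_{1/U}+\ell U^{\kappa-1}\le YU^b$ for $2\ell\le U\le L$. Then, in the same range,
\[
U|\Delta(U)|+\int_0^U|\Delta(u)|\,du\ll_bYU^b.
\]
\end{proposition}

\begin{proof}
By \eqref{IE} and the second part of Lemma \ref{Conv}, we have $\int_{U/2}^U|\Delta|\ll YU^b$ for $4\ell\le U\le L$. Also $\int_0^{4\ell}|\Delta|\ll\ell^\kappa\ll_bY\ell^b$. Summing over dyadic ranges bounds the integral. Now \eqref{IE} and the first part of Lemma \ref{Conv} bound $U|\Delta(U)|$.
\end{proof}

\section{Comparing scales: Proof of Theorem \ref{LogFree}}

\noindent In this section $\rho=2\kappa/\pi$, $a=\kappa-\rho$ and $\alpha=\min(a,1)$. We take $\wh\sigma(s)=1-w^{it_1-s}$.

Let $1/L\le\beta\le1$. The function $F(1+s)/(1+s)^{1/4}$ is analytic in $\Re s\ge1/L$ and tends to zero at infinity. By the maximum modulus principle, for every real $t$,
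\begin{equation}\label{MaxMod}
\frac{|F(1+\beta+it)|}{(1+|t|)^{1/4}}\ll\frac{|F(1+1/L+it_1)|}{(1+|t_1|)^{1/4}}\ll(\beta L)^\kappa\frac{|F(1+\beta+it_1)|}{(1+|t_1|)^{1/4}}.
\end{equation}
For the last step, note that the ratio of the two values of $|F|$ is at most $(\zeta(1+1/L)/\zeta(1+\beta))^\kappa$.

Put $\tau=(t-t_1)/2$. Since $\Re z_n(n^{-it}+n^{-it_1})\le2\kappa|\cos(\tau\log n)|$, Lemma \ref{Euler} for the interval $[-\kappa,\kappa]$ gives
\[
|F(1+\beta+it)F(1+\beta+it_1)|\ll\beta^{-2\rho}Q_\beta(\tau)^{2a}.
\]
Multiply \eqref{MaxMod} by $|F(1+\beta+it)|$, insert this bound, and take square roots. We find that
\[
\frac{|F(1+\beta+it)|}{(1+|t|)^{1/4}}\ll\frac{(\beta L)^{\kappa/2}\beta^{-\rho}Q_\beta(\tau)^a}{((1+|t|)(1+|t_1|))^{1/8}}
\le(\beta L)^{\kappa/2}\beta^{-\rho}\frac{Q_\beta(\tau)^a}{(1+|\tau|)^{1/8}}.
\]
Now $|\wh\sigma(\beta+it)|\ll\min(1,\ell(\beta+|\tau|))^\alpha$. Treating $|\tau|\le1$ and $|\tau|>1$ separately, we see that
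\[
|\wh\sigma(\beta+it)|\,Q_\beta(\tau)^a(1+|\tau|)^{-1/8}\ll\ell^\alpha\beta^{\alpha-a}.
\]
Therefore, for $2\ell\le U\le L$,
\[
\|\Delta\|_{1/U}\ll\ell^\alpha L^{\kappa/2}U^b,\qquad\text{where}\quad b=\frac\kappa2-\alpha\ge\kappa\Big(\frac2\pi-\frac12\Big)>0.
\]
In this range we also have $\ell U^{\kappa-1}\le\ell^\alpha U^{\kappa-\alpha}\le\ell^\alpha L^{\kappa/2}U^b$. Proposition \ref{Order} yields $\Delta(L)\ll\ell^\alpha L^{\kappa-1-\alpha}$, which is Theorem \ref{LogFree}. \qed

\section{Reduction to one frequency: Proof of Theorem \ref{Inverse}}

\noindent From now on $D$ is admissible, $f\in\cC(D)$, and $\sigma$ is as in Theorem \ref{General}. Put
\[
Z=\ell^aL^\rho,\qquad I(A)=\{t\in\mathbb R:\ 1/A\le\ell|t|\le A\},\qquad c_0=\min(a,1-a,\tfrac15).
\]
Note that $\ell L^{\kappa-1}=\delta^{1-a}Z$, and that $|t|\ll_A1$ on $I(A)$.

Since $\sigma$ has mass zero, $\wh\sigma(s)\ll\min(1,\ell|s|)$ for $\Re s\ge0$. So for $s=\beta+it$ with $0<\beta\le1$, Lemma \ref{Euler} gives
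\begin{equation}\label{Decay}
(1+|t|)^{3/4}|\wh\Delta(s)|\ll\ell^a\beta^{-\rho}\min\Big(\ell|s|,\frac1{\ell|s|}\Big)^{c_0}.
\end{equation}
Proposition \ref{Order} now supplies the correct order of magnitude:
\begin{equation}\label{Crude}
U|\Delta(U)|+\int_0^U|\Delta(u)|\,du\ll\ell^aU^\rho\qquad(U\ge2\ell).
\end{equation}

\subsection{Repulsion}
Let $d(t,t')=|t-t'|$ if $\nu=1$, and $d(t,t')=\min(|t-t'|,|t+t'|)$ if $\nu=2$.

\begin{lemma}\label{Repel}
There is a $c=c_D>0$ such that, for $L\ge2\ell$ and $t,t'\in I(A)$,
\[
|F(1+1/L+it)F(1+1/L+it')|\ll_AZ^2(1+Ld(t,t'))^{-c}.
\]
\end{lemma}

\begin{proof}
Write $d=d(t,t')$, $\theta=t\log n$ and $\theta'=t'\log n$, and put
\[
X_n=H(\theta)+H(\theta')-\Re z_n(e^{-i\theta}+e^{-i\theta'})\ge0.
\]
By Lemma \ref{Euler} the product is $\ll_AZ^2\exp(-\sum_{\log n\le L}\varpi(n)X_n)$. We may suppose that $Ld>1$. Let $V=\max(1,1/d)$, so that $L/V\gg_ALd$. It is enough to prove that
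\begin{equation}\label{Defect}
\sum_{V<\log n\le L}\varpi(n)X_n\ge c\log(L/V)-O_A(1).
\end{equation}

Suppose that $D$ contains the disc of radius $r>0$ about $z_0$. Then $H(\theta)\ge\Re(z_0e^{-i\theta})+r$ and $|z_n-z_0|\le2\kappa$. Hence
\[
X_n\ge\max\big(0,\,2r-2\kappa|1+e^{i(\theta-\theta')}|\big).
\]
The right side is a periodic function of $(t-t')\log n$ with positive mean, and \eqref{Defect} follows from Lemma \ref{Periodic}.

Suppose instead that $D$ is a real interval of length $2r$. With $P=\cos\theta\cos\theta'$,
\[
X_n\ge r\big(|\cos\theta|+|\cos\theta'|-|\cos\theta+\cos\theta'|\big)\ge r(|P|-P)\ge r(P^2-P).
\]
Here $P^2-P-\frac14$ is a linear combination of terms $\cos(\tau\log n)$, where $\tau$ is one of $2t$, $2t'$, $t\pm t'$, $2(t\pm t')$. Each such $\tau$ satisfies $d\ll_A|\tau|\ll_A1$, and so Lemma \ref{Periodic} again gives \eqref{Defect}.
\end{proof}

\subsection{Discarding the other frequencies}
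Fix a smooth function $\phi\ge0$, supported in $[0,1]$ and with integral $1$. Given $0<\eta\le\frac14$, define
\[
\Delta_t(u)=\int_0^1\phi(v)e^{it\eta Lv}\Delta(u-\eta Lv)\,dv,\qquad\text{so that}\qquad
\wh{\Delta_t}(s)=\wh\Delta(s)\,\wh\phi(\eta L(s-it)).
\]
We call $t$ an \emph{$\epsilon$-peak} if $(1+|t|)^{3/4}|\wh\Delta(1/L+it)|\ge\epsilon Z$. Put $c_1=\frac12\min(1,\rho)$.

\begin{proposition}\label{Local}
For each $0<\epsilon\le\frac14$ there is an $\eta\in(0,\epsilon]$ such that the following holds whenever $\delta$ is small enough in terms of $\epsilon$. If there is no $\epsilon$-peak then $L\Delta(L)\ll\epsilon^{c_1}Z$. If $t$ is any $\epsilon$-peak, then $t\in I(A)$ for some $A=A(\epsilon)$, and
\[
L\Delta(L)=O(\epsilon^{c_1}Z)+\begin{cases}L\Delta_t(L)&\text{if }\nu=1,\\ 2L\Re\Delta_t(L)&\text{if }\nu=2.\end{cases}
\]
\end{proposition}

\begin{proof}
By \eqref{Decay} all $\epsilon$-peaks lie in some $I(A)$ once $\delta$ is small, and at each of them $|F(1+1/L+it)|\gg\epsilon Z$. By Lemma \ref{Repel} any two of them satisfy $d(t,t')\le A'/L$, for some $A'=A'(\epsilon)$. Take $\eta=\epsilon/(1+A')$.

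Let $T$ be empty if there is no $\epsilon$-peak. Otherwise let $T=\{t\}$ if $\nu=1$, and $T=\{t,-t\}$ if $\nu=2$. In the latter case $\Delta$ is real, so $\Delta_{-t}=\overline{\Delta_t}$. Our task is to bound $E(L)$, where $E=\Delta-\sum_{\tau\in T}\Delta_\tau$.

At $s=1/L+it'$ we have
\[
\wh E(s)=\wh\Delta(s)\Big(1-\sum_{\tau\in T}\wh\phi(\eta L(s-i\tau))\Big),
\]
and the second factor always has modulus at most $3$. If $t'$ is an $\epsilon$-peak, then $|t'-\tau|\le A'/L$ for some $\tau\in T$, and so
\[
|1-\wh\phi(\eta L(s-i\tau))|\le\eta(1+A')=\epsilon.
\]
When $\nu=2$, the term belonging to $-\tau$ is $\ll1/(\eta L|t|)\le A\delta/\eta\le\epsilon$. Using \eqref{Decay} at the peaks, we conclude that $\|E\|_{1/L}\ll\epsilon Z$.

Let $U=\sqrt\epsilon L$. For $u\ge U$ and $0\le v\le1$ we have $u-\eta Lv\ge u/2\ge2\ell$. Averaging \eqref{IE} over these points, and using \eqref{Crude}, gives
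\begin{equation}\label{IEE}
uE(u)=(\lambda*E)(u)+O\big(\ell u^{\kappa-1}+\epsilon L\ell^au^{\rho-1}\big)\qquad(U\le u\le L).
\end{equation}
The function $E$ is the convolution of $m$ with a measure on $[0,L/2]$ of total variation at most $6$. By the second part of Lemma \ref{Conv},
\[
\int_U^L|E(u)|\,du\ll\frac LU\big(\|E\|_{1/L}+\delta^{1-a}Z+\epsilon Z\big)\ll\sqrt\epsilon\,Z.
\]
By \eqref{Crude}, we also have $\int_0^U|E|\le3\int_0^U|\Delta|\ll\epsilon^{\rho/2}Z$. Finally, \eqref{IEE} at $u=L$ and the first part of Lemma \ref{Conv} give $LE(L)\ll\epsilon^{c_1}Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Inverse}]
The hypothesis says that $L|\Delta(L)|\ge\epsilon Z$. By Proposition \ref{Local} there is an $\epsilon'$-peak $t$, with $\epsilon'$ depending only on $\epsilon$ and $D$. Then $\ell|t|\asymp_\epsilon1$ and $|F(1+1/L+it)|\gg_\epsilon Z$. Comparing with Lemma \ref{Euler}, we obtain
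\[
\sum_n\varpi(n)\big(H(t\log n)-\Re(z_nn^{-it})\big)n^{-1/L}\ll_\epsilon1.
\]
All terms are non-negative, so we may keep just the primes up to $x$.
\end{proof}

\section{The amplitude of one frequency: Proofs of Theorems \ref{Main} and \ref{General}}

\noindent Put
\[
W(s)=\frac{\wh\sigma(s)}{1+s},\qquad B(t)=K(t)|W(it)|,\qquad
J(\eta)=\frac1{\Gamma(\rho)}\int_0^1\phi(v)(1-\eta v)^{\rho-1}dv.
\]
Then $\wh\Delta(s)=W(s)F(1+s)$ and $J(\eta)=1/\Gamma(\rho)+O(\eta)$. Lemma \ref{Euler} gives
\begin{equation}\label{Bdecay}
B(t)\ll\ell^a\min\Big(\ell|t|,\frac1{\ell|t|}\Big)^{c_0}.
\end{equation}

\begin{proposition}\label{Amplitude}
Fix $A\ge1$ and $0<\eta\le\frac14$, and let $\delta\to0$. The following hold uniformly.

{\rm(i)} For all $f\in\cC(D)$ and $t\in I(A)$ we have $L|\Delta_t(L)|\le J(\eta)B(t)L^\rho+o(Z)$.

{\rm(ii)} For every $t^*\in I(A)$ there are $f\in\cC(D)$ and $t=t^*+O(1/L)$ such that
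\[
L\Delta_t(L)=J(\eta)B(t^*)L^\rho+o(Z)\qquad\text{and}\qquad|\wh\Delta(1/L+it)|=B(t^*)L^\rho+o(Z).
\]
\end{proposition}

\begin{proof}
(i) Let $V=\sqrt{\ell L}$ and $P=2\pi/|t|$. Then $P\asymp_A\ell$ and $V\to\infty$, while $P/V$ and $V/L$ tend to $0$. The contribution of the small prime powers to $\log F$ is measured by $N=\sum_{\log n\le V}\varpi(n)z_nn^{-it}$. By \eqref{PNT} and Lemma \ref{Periodic},
\begin{equation}\label{Small}
|e^N|\le\exp\Big(\sum_{\log n\le V}\varpi(n)H(t\log n)\Big)=(1+o(1))K(t)(e^\gamma V)^\rho.
\end{equation}

We divide the remaining range into periods $I_j=(v_j,v_j+P]$, where $v_j=V+jP$ and $j\ge0$. Put $S_j=\sum_{\log n\in I_j}\varpi(n)z_nn^{-it}$. If $S_j=|S_j|e^{i\vartheta}$, then by \eqref{PS},
\[
|S_j|\le\sum_{\log n\in I_j}\varpi(n)H(t\log n+\vartheta)=\rho\int_{I_j}\frac{dv}v+O\Big(\frac{P^2}{v_j^2}+e^{-c\sqrt{v_j}}\Big).
\]
The main term does not depend on $\vartheta$, and the errors have sum $o(1)$. So there is a function $\chi$ on $(V,\infty)$, constant on each $I_j$, such that
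\begin{equation}\label{Model}
|\chi(v)|\le\rho\qquad\text{and}\qquad\sum_{j\ge0}\Big|S_j-\int_{I_j}\chi(v)\frac{dv}v\Big|=o(1).
\end{equation}

For $\Re s>0$ define
\[
G_\chi(s)=\exp\Big(\int_V^\infty\chi(v)e^{-sv}\frac{dv}v\Big).
\]
This is the Laplace transform of the measure
\[
\mu_\chi=\sum_{k\ge0}\frac1{k!}\Big(1_{v>V}\,\chi(v)\frac{dv}{v}\Big)^{*k}.
\]
Let $G_\rho$ and $\mu_\rho$ correspond to the constant function $\rho$. By \eqref{Model} we have $|\mu_\chi|\le\mu_\rho$.

Let $s=\xi/L$, where $\Re\xi=1$ and $\xi$ lies in a fixed bounded set. Inserting the factor $n^{-s}$ into the sum $N$ changes it by $O(V/L)$. On $I_j$ we have $e^{-sv}=e^{-sv_j}(1+O(P/L))$. Making this replacement in all the sums and integrals over the $I_j$ costs $O((P/L)\log(L/V))=o(1)$ in total. Thus \eqref{Model} gives
\begin{equation}\label{Fmodel}
F(1+it+\xi/L)=(1+o(1))e^NG_\chi(\xi/L).
\end{equation}
For the same $\xi$ we have $W(it+\xi/L)=W(it)+O(\delta)$. Also, since $\int_V^\infty e^{-sv}\,dv/v=-\gamma-\log(sV)+O(|s|V)$,
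\begin{equation}\label{Grho}
G_\rho(\xi/L)=(1+o(1))\Big(\frac L{e^\gamma V}\Big)^\rho\xi^{-\rho}.
\end{equation}

Laplace inversion gives
\[
L\Delta_t(L)=\frac{e^{itL}}{2\pi i}\int_{1-i\infty}^{1+i\infty}\wh\Delta(it+\xi/L)\,\wh\phi(\eta\xi)e^\xi\,d\xi .
\]
On the whole line of integration, $|G_\chi(\xi/L)|$ and $|G_\rho(\xi/L)|$ are at most $G_\rho(1/L)\ll(L/V)^\rho$. Hence $e^NG_\chi(\xi/L)\ll_AZ$ there, and $\wh\Delta(it+\xi/L)\ll Z$ by \eqref{Decay}. As $\wh\phi(\eta\xi)$ is a fixed integrable function, the approximations for bounded $\xi$ imply that
\begin{equation}\label{Tone}
L\Delta_t(L)=e^{itL}W(it)e^N\mathcal I(\chi)+o(Z),
\end{equation}
where
\[
\mathcal I(\chi)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}G_\chi(\xi/L)\,\wh\phi(\eta\xi)e^\xi\,d\xi=\int\frac1\eta\,\phi\Big(\frac{L-v}{\eta L}\Big)\,d\mu_\chi(v).
\]
The second expression shows that $|\mathcal I(\chi)|\le\mathcal I(\rho)$, because $\phi\ge0$. We evaluate $\mathcal I(\rho)$ from the first expression and \eqref{Grho}. Since $\xi^{-\rho}$ is the Laplace transform of $u^{\rho-1}/\Gamma(\rho)$,
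\begin{equation}\label{Irho}
\mathcal I(\rho)=(J(\eta)+o(1))\Big(\frac L{e^\gamma V}\Big)^\rho.
\end{equation}
Part (i) follows from \eqref{Small}, \eqref{Tone} and \eqref{Irho}.

(ii) Choose extreme points $z(\theta)$ of $D$, periodic in $\theta$, with $\Re(z(\theta)e^{-i\theta})=H(\theta)$. As $\theta$ runs through a period, $z(\theta)$ moves once around the boundary of $D$ in order. It therefore has bounded variation. The function $\theta'\mapsto H(\theta')-\Re(z(\theta)e^{-i\theta'})$ is minimal at $\theta'=\theta$, so $H'(\theta)=\Im(z(\theta)e^{-i\theta})$ wherever $H'$ exists. Since $H$ is periodic and Lipschitz, $z(\theta)e^{-i\theta}$ has mean value $\rho$.

Let $t=t^*+\psi/L$, with $\psi\in[0,2\pi]$ to be chosen; then $t\in I(2A)$. Define $f\in\cC(D)$ by
\begin{equation}\label{Extremal}
z_n=z(t^*\log n)\quad\text{if }\log n\le V,\qquad z_n=z(t\log n)\quad\text{if }\log n>V.
\end{equation}
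Applying \eqref{PS} to $z(tv)e^{-itv}$ shows that \eqref{Model} holds with $\chi=\rho$. Moreover $N=N^*+O(V/L)$, where
\[
N^*=\sum_{\log n\le V}\varpi(n)z(t^*\log n)n^{-it^*},\qquad|e^{N^*}|=(1+o(1))K(t^*)(e^\gamma V)^\rho .
\]
So \eqref{Tone} becomes
\[
L\Delta_t(L)=e^{i\psi}e^{it^*L}W(it^*)e^{N^*}\mathcal I(\rho)+o(Z).
\]
As $N^*$ does not depend on $\psi$, we may choose $\psi$ to make the main term real and non-negative. The first assertion then follows from \eqref{Irho}. The second follows from \eqref{Fmodel} and \eqref{Grho} at $\xi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
Let $B^*=\sup_{t\ne0}B(t)$, which is $\ll\ell^a$ by \eqref{Bdecay}. Fix $\epsilon$, take $\eta$ from Proposition \ref{Local}, and let $\delta$ be small. That proposition and Proposition \ref{Amplitude}(i) give
\[
L|\Delta(L)|\le\frac{\nu}{\Gamma(\rho)}B^*L^\rho+O(\epsilon^{c_1}Z)\qquad\text{for all }f\in\cC(D).
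\]
We claim that some $f$ satisfies the reverse inequality, with an error of the same order. This is trivial if $B^*\le3\epsilon\ell^a$. Otherwise choose $t^*$ with $B(t^*)\ge B^*-\epsilon\ell^a\ge2\epsilon\ell^a$. By \eqref{Bdecay}, $t^*\in I(A)$ for some $A=A(\epsilon)$. Take $f$ and $t$ from Proposition \ref{Amplitude}(ii). Then $t$ is an $\epsilon$-peak for $f$, and Proposition \ref{Local} proves the claim. Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For $0<t\le1$ and either sign, put $g(\theta)=H(\pm\theta)-\rho-ae^{-\theta}$. This function is bounded and Lipschitz on $[0,\infty)$, and $g(0)=0$. We have
\[
\log K(\pm t)=a\log\zeta(1+t)+\sum_n\varpi(n)g(t\log n).
\]
By \eqref{PNT}, the function $R(v)=\sum_{\log n\le v}\varpi(n)-\log v-\gamma$ is integrable on $(0,\infty)$. Partial summation shows that the last sum equals
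\[
\int_0^\infty g(tv)\frac{dv}v-t\int_0^\infty g'(tv)R(v)\,dv=\log K_\pm+O(t).
\]
Thus $K(\pm t)=(1+O(t))K_\pm t^{-a}$.

Now take $\wh\sigma(s)=1-w^{-s}$ and let $w\to\infty$. Then $\ell^{-a}B(\pm y/\ell)\to2K_\pm|\sin(y/2)|y^{-a}$, uniformly for $y$ in compact subsets of $(0,\infty)$. By \eqref{Bdecay}, very small and very large $y$ do not affect the supremum. Hence $\nu B^*/\Gamma(\rho)\sim c(D)\ell^a$, and Theorem \ref{General} completes the proof.
\end{proof}

\section{Examples}

\noindent If $D$ is symmetric about the real axis, then $H(\theta)=\rho+\sum_{k\ge1}h_k\cos k\theta$, where $h_k\ll k^{-2}$ and $\sum h_k=a$. Since $\int_0^\infty(\cos k\theta-e^{-\theta})\,d\theta/\theta=-\log k$, we obtain
\[
\log K_+=\log K_-=-\sum_{k\ge2}h_k\log k.
\]

\noindent\textsl{Example 1: Real functions, and the proof of Corollary \ref{Cor}.} For $D=[-1,1]$ we have $H(\theta)=|\cos\theta|$ and $\rho=2/\pi$, and
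\[
K_\pm=\exp\Big(\frac4\pi\sum_{k\ge1}\frac{(-1)^k\log2k}{4k^2-1}\Big)=0.8051\ldots .
\]
The maximum over $y$ is $1.3618\ldots$, and $\Gamma(2/\pi)=1.4108\ldots$, so $c(D)=1.554\ldots$.

For $D=[0,1]$ we have $H(\theta)=\frac12(\cos\theta+|\cos\theta|)$ and $\rho=1/\pi$, and $K_\pm$ is the square root of the previous value. The maximum over $y$ is $1.0503\ldots$, and $\Gamma(1/\pi)=2.811\ldots$, so $c(D)=0.670\ldots$.

In both cases a completely multiplicative function with values in $D$ belongs to $\cC(D)$, since $z_{p^k}=f(p)^k$. This gives the upper bounds. For the lower bounds, note that each $z_n$ in \eqref{Extremal} is an endpoint of $D$, and that $z_n=1$ when $\log n\le\ell/A$. Replace each $z_{p^k}$ by $z_p^k$. This affects only proper prime powers exceeding $w^{1/A}$, whose total weight $\sum\varpi(n)$ tends to $0$. So $N^*$ and the sum in \eqref{Model} change by $o(1)$, and Proposition \ref{Amplitude}(ii) holds for the resulting completely multiplicative function. \qed
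\medskip

\noindent\textsl{Example 2: Roots of unity.} Let $D$ be the convex hull of the $k$-th roots of unity, where $k\ge3$. Then $\cC(D)$ contains all Dirichlet characters of order $k$. Here $\nu=1$, and the exponent in Theorem \ref{Main} is $1-\frac k\pi\sin\frac\pi k$.
\medskip

\noindent\textsl{Example 3: Theorem \ref{LogFree} has the right order.} If $\kappa(1-2/\pi)\ge1$, the Selberg--Delange expansion \cite{Ten} shows that the positive function $d_\kappa$ attains the bound.

Otherwise $D=[-\kappa,\kappa]$ is admissible. Let $w\to\infty$ and $\delta\to0$, and put $X=c(D)\ell^aL^{\rho-1}$. By Theorem \ref{Main} some real $f\in\cC(\kappa)$ has
\[
|M_f(x)-M_f(x/w^2)|=(2^a+o(1))X.
\]
By the same theorem, each step in the sequence $M_f(x/w^2)$, $M_f(x/w)$, $M_f(x)$ has size at most $(1+o(1))X$. So both steps have the same sign, and both have size at least $(2^a-1+o(1))X$. Two consecutive terms of this monotone sequence are both non-negative or both non-positive, and their absolute values then differ by $\gg X$. No rotation $w^{it_1}$ can reduce that difference.

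\end{document}
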